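\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\oo}{{\mathbb{O}}}
\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\nn}{{\mathbb{N}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\hopf}{\mathscr{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cl}{C\ell}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\Span}{\operatorname{Span}}
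\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mon}{\mathrm{Mon}}
\newcommand{\reg}{\mathrm{Reg}}

\title{\bf A classification of the notions of regularity\\ in one hypercomplex variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a hypercomplex subspace of an alternative real $*$-algebra. Every family of vector subspaces covering $M$, called slices, defines a notion of regularity: monogenicity on each slice. We determine all families for which the monogenic polynomials on each slice extend to regular polynomials on $M$. If the slices contain the real axis, these are exactly the families that define the $T$-regular functions of Ghiloni and Stoppato, and the extension of linear polynomials already forces this conclusion. For arbitrary slices there is, up to rotations, one family for each partition of $\dim M$ into at least two parts. The only further families occur over the quaternions and come from complex analysis in two variables.
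\end{abstract}


\section{Introduction}\label{sec:introduction}

This work answers two questions. The first is whether $T$-regularity is the only way to build a hypercomplex function theory out of monogenicity on slices. The second is which new theories become available if the slices need not contain the real axis.

Ghiloni and Stoppato introduced $T$-regular functions in~\cite{unifiednotion}, in order to unify the Fueter-regular, monogenic, slice-regular and slice-monogenic theories (\cite{fueter,librosommen,advances,israel}) and to discover new ones. They developed the subject in~\cite{unifiedtheory,fuetersce}. A subcase was found independently by Xu and Sabadini~\cite{xusabadini}, and Binosi and Perotti~\cite{dunkl} described and counted the resulting function spaces by means of Dunkl operators. All of these works start from a splitting of the variable into orthogonal blocks, and their classification results compare different splittings. To our knowledge, it was not known whether a theory of the same kind can be based on any other family of slices. There are many candidates, such as Hopf fibrations, the Cartan subalgebras of a compact Lie algebra, or the quaternionic subalgebras of the octonions used in~\cite{jinrensabadini,slicefueter}.

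Section~\ref{sec:slicings} defines regularity with respect to an arbitrary \emph{slicing}, i.e., an arbitrary covering of a hypercomplex subspace by vector subspaces of dimension at least two. We assume no symmetry, no continuity of the family and no common dimension of the slices. The property we ask for is the one on which the series expansions of~\cite{unifiednotion,unifiedtheory} are based: monogenic polynomials on a slice must extend to regular polynomials.

Section~\ref{sec:rigidity} is the core of the work. It proves that a family of slices of codimension $m$, on which linear monogenic functions extend, depends on at most $m$ parameters, and that equality forces an orthogonal splitting. A covering needs at least $m$ parameters. The single exception, planes in $\hh$, is settled in Section~\ref{sec:quaternions}. The classification is completed in Section~\ref{sec:classification}. Theorem~\ref{thm:Tregular} answers the first question affirmatively for slices through the real axis, over every alternative real $*$-algebra. Theorem~\ref{thm:classification} answers the second with a complete list. Up to rotations, the list for the octonions has $21$ entries, of which $15$ are notions of $T$-regularity.


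\section{Slicings of hypercomplex subspaces}\label{sec:slicings}

\subsection{Regularity and the extension property}

Let $A$ be a unital alternative real $*$-algebra of finite dimension, with $*$-involution $x\mapsto x^c$, and write $t(x):=x+x^c$, $n(x):=xx^c$. We fix a \emph{hypercomplex subspace} $M$ of $A$ of dimension $n+1\geq2$ (see~\cite{perotticr,unifiednotion}). This means that $M$ has a \emph{hypercomplex basis} $(1,v_1,\ldots,v_n)$, where the $v_s$ anticommute and have $t(v_s)=0$, $n(v_s)=1$. By~\cite[Theorem 2.4]{unifiednotion}, the scalar product making this basis orthonormal satisfies
\[t(xy^c)=2\langle x,y\rangle,\qquad n(x)=n(x^c)=|x|^2\qquad(x,y\in M).\]
Hence every orthonormal basis of $M$ starting with $1$ is a hypercomplex basis.

\begin{definition}
Let $P$ be a vector subspace of $M$, with orthonormal basis $(e_1,\ldots,e_k)$. An $A$-valued $\mathscr{C}^1$ function $g$ on an open subset of $P$ is \emph{monogenic} if
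\[\debar_Pg:=e_1\,\partial_{e_1}g+\ldots+e_k\,\partial_{e_k}g\equiv0\,.\]
The space of monogenic polynomial maps $P\to A$ that are homogeneous of degree $d$ is denoted by $\mon_d(P)$.
\end{definition}

The operator $\debar_P$ does not depend on the orthonormal basis, and
\begin{equation}\label{eq:dimmon}
\dim\mon_1(P)=(\dim P-1)\dim A\,.
\end{equation}

\begin{definition}
Let $\F$ be a family of vector subspaces of $M$, each of dimension at least $2$, called \emph{slices}. It is a \emph{slicing} if its union is $M$. A function $f:\Omega\to A$ on an open set $\Omega\subseteq M$ is \emph{$\F$-regular} if $f|_{\Omega\cap P}$ is monogenic for all $P\in\F$. The space of $\F$-regular polynomial maps $M\to A$ that are homogeneous of degree $d$ is denoted by $\reg_d(\F)$. We say that $\F$ has the \emph{extension property} $(E_d)$ if the restriction map
\[\reg_d(\F)\to\mon_d(P)\]
is surjective for all $P\in\F$.
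\end{definition}

Property $(E_d)$ passes to subfamilies. When $A$ is associative and the slices contain $1$, property $(E_1)$ says that the Fueter variables of each slice extend.

\begin{remark}\label{rmk:smooth}
If $f$ is $\F$-regular and $\mathscr{C}^d$ near $0$, then the term of degree $d$ in its Taylor expansion at $0$ is $\F$-regular. For $d=1$, differentiability at $0$ is enough. Thus, $(E_d)$ holds as soon as all elements of each $\mon_d(P)$ have local regular extensions with this much smoothness.

Some smoothness across slices has to be required. Let $M=\rr\oplus\cc^2$, sliced by the spaces $\rr\oplus\ell$ with $\ell$ a complex line. These slices only meet along $\rr$, so any $g\in\mon_1(P)$ has a regular extension, in general discontinuous, which equals $(x_0+\frac12x')g(1)$ at all points $x_0+x'\not\in P$.
\end{remark}

\subsection{The associated Clifford module}

We avoid nonassociative computations by a standard doubling (cf.~\cite{harvey}). Let $\cl(M)$ be the Clifford algebra generated by $M$ with the relations $x\cdot x=-|x|^2$. Its product is always denoted by a dot, and the element $1$ of $M$ is treated in $\cl(M)$ like any other unit vector. Let $S^+,S^-$ be two copies of $A$. For $x\in M$, we set
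\[x\cdot a:=xa\in S^-\quad(a\in S^+),\qquad x\cdot s:=-x^cs\in S^+\quad(s\in S^-).\]
By alternativity, $x^c(xa)=x(x^ca)=|x|^2a$. Thus, $S^+\oplus S^-$ is a graded $\cl(M)$-module. Our functions take values in $S^+$, and $\debar_P=\sum_ie_i\cdot\partial_{e_i}$ is a Dirac operator. In particular, monogenic functions are harmonic and real analytic.

An orthonormal basis $(w_i)$ of $M$ yields a basis of $\cl(M)$, formed by the \emph{monomials} $w_I=w_{i_1}\cdot\ldots\cdot w_{i_p}$ with $I=\{i_1<\ldots<i_p\}$. Two monomials are \emph{complementary} if their index sets are. We denote by $\omega$ the monomial of degree $n+1$.

\begin{definition}
We call $M$ \emph{chiral} if $\dim M$ is even and $\omega$ acts on $S^+$ as $\pm\mathrm{id}$. We call $M$ \emph{quaternionic} if it is chiral and $\dim M=4$.
\end{definition}

Replacing $S^+$ by $S^-$ gives the same notion. Chirality implies $\omega\cdot\omega=1$, so that $4$ divides $\dim M$. The subspaces $\hh$ of $\hh$ and $\oo$ of $\oo$ are chiral, while the paravector subspace of $\cl(0,n)$ is not.

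\begin{remark}\label{rmk:quaternionic}
Let $M$ be quaternionic. After possibly replacing $v_3$ by $-v_3$, we have $v_1(v_2(v_3a))=-a$ for all $a\in A$. The left multiplications by $v_1,v_2,v_3$ then satisfy Hamilton's relations. Therefore, $M$ is a subalgebra isomorphic to $\hh$, and $A$ is a left $\hh$-module, i.e., a direct sum of copies of $\hh$. The equations $\debar_Pg=0$ split accordingly, so each $(E_d)$ holds over $A$ if, and only if, it holds over $\hh$.
\end{remark}

\begin{lemma}\label{lem:monomials}
Assume that $\theta=\sum_I\theta_Iw_I\in\cl(M)$ annihilates $S^+$, or that it annihilates $S^-$. If a monomial occurs in $\theta$ with a nonzero coefficient, then $M$ is chiral and the complementary monomial also occurs.
\end{lemma}

\begin{proof}
Let $\theta_I\neq0$. The even and odd parts of $\theta$ both satisfy the hypothesis, so we may assume that $w_I^{-1}\cdot\theta$ is even. We take its trace on the annihilated space. An even monomial $w_K\neq1,\omega$ has trace zero, because it anticommutes with $w_a\cdot w_b$ for $a\in K$, $b\not\in K$. It follows that $\dim M$ is even and that $|\theta_I|=\chi|\theta_{I^c}|$, where $\chi:=|\tr\omega|/\dim A$. In particular, $\theta_{I^c}\neq0$. Exchanging $I$ and $I^c$ gives $\chi=1$. Since $\omega\cdot\omega=\pm1$, this means that $\omega$ acts as $\pm\mathrm{id}$.
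\end{proof}

\subsection{Block slicings}

\begin{definition}
Let $M=M_1\oplus\ldots\oplus M_k$ be an orthogonal decomposition into $k\geq2$ nonzero subspaces, called \emph{blocks}. The associated \emph{block slicing} consists of the spaces $\Span(u_1,\ldots,u_k)$, where each $u_h$ is a unit vector of $M_h$. The component of $x\in M$ in $M_h$ is denoted by $x^h$.
\end{definition}

\begin{example}\label{ex:Tfans}
Fix a hypercomplex basis $(v_0=1,v_1,\ldots,v_n)$ and a list $T=(t_0,\ldots,t_\tau)$ with $0\leq t_0<\ldots<t_\tau=n$. We call \emph{$T$-slicing} the block slicing with blocks
\[\rr v_0,\ \ldots,\ \rr v_{t_0},\quad\Span(v_{t_0+1},\ldots,v_{t_1}),\ \ldots,\ \Span(v_{t_{\tau-1}+1},\ldots,v_{t_\tau})\,.\]
Its regular functions are, by definition, the $T$-regular functions of~\cite{unifiednotion}.

Conversely, assume that all slices of a block slicing contain $1$. If $\dim M_h\geq2$, then the component of $1$ in $M_h$ lies on every line of $M_h$, so it vanishes. Thus, the sum of the one-dimensional blocks has an orthonormal basis starting with $1$. Appending orthonormal bases of the other blocks exhibits our slicing as a $T$-slicing.
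\end{example}

Block slicings carry a full function theory. The proof of the next proposition adapts the stem function method of~\cite{perotti,unifiednotion}. For $T$-slicings over associative algebras, see~\cite[\S7]{unifiedtheory}. Given unit vectors $u_h\in M_h$, a point $\beta\in\rr^k$, signs $\varepsilon\in\{\pm1\}^k$ and $K\subseteq\{1,\ldots,k\}$, we write $u(\beta):=\sum_h\beta_hu_h$, $\varepsilon\beta:=(\varepsilon_h\beta_h)_h$ and $\varepsilon_K:=\prod_{h\in K}\varepsilon_h$, while $u_K$ is the Clifford monomial.

\begin{proposition}\label{prop:blocks}
Let $\F$ be a block slicing, let $P=\Span(e_1,\ldots,e_k)$ with unit vectors $e_h\in M_h$, and let $\Omega$ be either $M$ or an open ball centered at $0$. Every monogenic $g:\Omega\cap P\to A$ has exactly one $\F$-regular extension $f:\Omega\to A$, given by
\begin{equation}\label{eq:representation}
f(u(\beta))=\sum_Ku_K\cdot G_K(\beta),\qquad G_K(\beta):=2^{-k}\sum_\varepsilon\varepsilon_K\,e_K^{-1}\cdot g(e(\varepsilon\beta))\,.
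\end{equation}
This extension is real analytic. Moreover, $\F$ has property $(E_d)$ for all $d\in\nn$.
\end{proposition}

\begin{proof}
The function $G_K$ is odd in $\beta_h$ for $h\in K$ and even in the other variables. Therefore, $f$ is well defined, and it equals $g$ when $u=e$. On the slice spanned by $u$, we have
\[\sum_hu_h\cdot\partial_{\beta_h}f=\sum_Ku_K\cdot G'_K,\qquad G'_K:=\sum_h\pm\partial_{\beta_h}G_{K\triangle\{h\}}\,,\]
with signs independent of $u$. Each $G'_K$ has the same parities as $G_K$. The sum vanishes for $u=e$, and its summands have distinct parities, so all $G'_K$ vanish. Thus, $f$ is $\F$-regular.

Fix $x\in\Omega$. If $x^h\neq0$, then $\beta_h=|x^h|$ and $u_h=x^h/|x^h|$ are analytic near $x$. If $x^h=0$, then the parities of $G_K$ show that $\beta_h,u_h$ enter the Taylor expansion of~\eqref{eq:representation} only through $\beta_h^2=|x^h|^2$ and $\beta_hu_h=x^h$. Hence $f$ is analytic. For the same reason, $f\in\reg_d(\F)$ when $g\in\mon_d(P)$.

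A monogenic function on a ball that vanishes on a hyperplane section vanishes identically, because the equation expresses normal derivatives in terms of tangential ones. Uniqueness follows by replacing $e_1,\ldots,e_k$ with $u_1,\ldots,u_k$, one vector at a time.
\end{proof}

\begin{example}\label{ex:hopfmap}
Consider $\hh=\cc\oplus j\cc$ and write $x=z+w$, with $z=\beta_1u_1\in\cc$ and $w=\beta_2u_2\in j\cc$. The slices have no common line, so this block slicing is not a $T$-slicing, even after a rotation. For $J:=\bar u_1u_2$, we have
\[(\beta_1+J\beta_2)\bar u_1=\bar z+w,\qquad(\beta_1+J\beta_2)^2=|z|^2-|w|^2+2\bar zw=:\mathfrak{h}(x)\,.\]
The function $\mathfrak{h}$ is the Hopf map. The regular polynomials are the right linear combinations of the functions $\mathfrak{h}(x)^d$ and $\mathfrak{h}(x)^d(\bar z+w)$, with $d\in\nn$.
\end{example}


\section{Rigidity of linear regular functions}\label{sec:rigidity}

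\subsection{Setup}

Let $\LL$ be any real vector subspace of the space $\Hom(M,A)$ of real linear maps. For $l\geq2$, we set
\[X_l(\LL):=\{P\subseteq M:\ \dim P=l,\ \LL|_P=\mon_1(P)\}\,.\]
By the Tarski--Seidenberg theorem, this is a semialgebraic subset of a Grassmannian. We recall from~\cite[Chapter 2]{bcr} that a semialgebraic set is a finite union of smooth submanifolds and has the same dimension as its Zariski closure. Throughout this section, we fix $k\in\{2,\ldots,n+1\}$, set $X:=X_k(\LL)$ and $m:=n+1-k$, and assume that
\begin{equation}\label{eq:standing}
\dim X\geq m,\qquad\text{and }k\neq2\text{ if $M$ is quaternionic.}
\end{equation}
We also fix a smooth $m$-dimensional submanifold $Y$ of the Grassmannian contained in $X$.

The orthogonal projection onto a subspace $P$ is denoted by $\pi_P$, and the adjoint of an endomorphism $\varphi$ of $M$ by $\varphi^*$. For a symmetric endomorphism $B$ of $M$ and for $L\in\Hom(M,A)$, the element
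\[c(B,L):=\sum_i(Bw_i)\cdot L(w_i)\in S^-\]
does not depend on the orthonormal basis $(w_i)$. We have $c(\pi_P,L)=\debar_PL$, which equals $-ks$ if $\dim P=k$ and $L(x)=x\cdot s$. Therefore, the space
\[\R:=\LL\oplus\{x\mapsto x\cdot s:\ s\in S^-\}\]
satisfies, for all $P\in X$,
\begin{equation}\label{eq:onto}
\R|_P=\Hom(P,A),\qquad\LL=\{L\in\R:\debar_PL=0\}\,.
\end{equation}
Let $U:=\sum_{P\in X}P^\perp$. We collect the equations satisfied by $\R$ in the vector space
\[\E:=\{B\text{ symmetric}:\ B(U^\perp)=0,\ c(B,L)=0\text{ for all }L\in\R\}\,,\]
which contains $\pi_P-\pi_Q$ for all $P,Q\in X$.

We speak of the \emph{critical case} when $M$ is chiral and $U=M$. By Lemma~\ref{lem:monomials}, outside the critical case no nonzero element of $\cl(U)$ annihilates $S^+$.

\begin{lemma}\label{lem:three}
In the critical case, $m\geq3$.
\end{lemma}

\begin{proof}
Choose $P_0,\ldots,P_j\in X$ so that the spaces $N_i:=P_i^\perp$ span $U$ and no $N_i$ with $i\geq1$ lies in the sum of the previous ones. For such an $i$, take $w$ orthogonal to $N_0+\ldots+N_{i-1}$ with $\pi_{N_i}w\neq0$. If $L(x)=\langle w,x\rangle a$, then $c(\pi_{N_l},L)=(\pi_{N_l}w)\cdot a$ vanishes for $l<i$ and is arbitrary for $l=i$. Thus, the map
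\[\Hom(M,A)\to(S^-)^j,\qquad L\mapsto\big(c(\pi_{N_i}-\pi_{N_0},L)\big)_{i=1}^j\]
is surjective. Its kernel contains $\R$, and $\dim\R\geq k\dim A$ by~\eqref{eq:onto}. We infer that $j\leq m$ and $\dim U\leq m(m+1)$. In the critical case, $\dim U=\dim M$ is a multiple of $4$. The inequality $m\leq2$ would then give $\dim M=4$ and $m=k=2$, contrary to~\eqref{eq:standing}.
\end{proof}

\subsection{First-order variations of a slice}

For $P\in X$, we write $N:=P^\perp$ and choose orthonormal bases $(\nu_l)_{l=1}^m$ of $N$ and $(e_i)_{i=1}^k$ of $P$, the latter adapted to $P=U^\perp\oplus(P\cap U)$. The \emph{normal degree} of a monomial in these vectors is the number of its factors $\nu_l$. Linear maps $P\to N$ are regarded as endomorphisms of $M$ that vanish on $N$. We set
\[\T_P:=\{\varphi\in\Hom(P,N):\ \varphi+\varphi^*\in\E\}\,.\]
Each $\varphi\in\T_P$ satisfies $\varphi^*(N)\subseteq P\cap U$ and, for all $L\in\R$,
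\begin{equation}\label{eq:firstorder}
\sum_i\varphi(e_i)\cdot L(e_i)+\sum_l\varphi^*(\nu_l)\cdot L(\nu_l)=0\,.
\end{equation}
The extension property makes these equations independent over a Clifford algebra.

\begin{lemma}\label{lem:free}
Let $\varphi_1,\ldots,\varphi_q\in\T_P$ be linearly independent over $\rr$. If $\xi_1,\ldots,\xi_q\in\cl(P\cap U)$ satisfy $\sum_\alpha\xi_\alpha\cdot\varphi_\alpha^*(y)=0$ for all $y\in N$, then $\xi_1=\ldots=\xi_q=0$.
\end{lemma}

\begin{proof}
Multiply equation~\eqref{eq:firstorder} for $\varphi_\alpha$ by $\xi_\alpha$ and sum over $\alpha$. The terms $L(\nu_l)$ disappear, while the values $L(e_i)$ are arbitrary by~\eqref{eq:onto}. Hence, for each $x\in P$, the element $\theta:=\sum_\alpha\xi_\alpha\cdot\varphi_\alpha(x)$ of $\cl(U)$ annihilates $S^+$. All of its monomials have normal degree $1$, so two of them can only be complementary if $m=2$. Lemmas~\ref{lem:monomials} and~\ref{lem:three} yield $\theta=0$. Writing $\xi_\alpha=\sum_I\xi_{\alpha I}e_I$, we obtain $\sum_\alpha\xi_{\alpha I}\varphi_\alpha(x)=0$ for all $I$ and $x$. Thus, all $\xi_{\alpha I}$ vanish.
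\end{proof}

\begin{corollary}\label{cor:determined}
Let $P\in Y$. Then $\dim\T_P=m$, and for each $\varphi\in\T_P$ there is a smooth curve $P(t)$ in $Y$ with $P(0)=P$ and $\frac{d}{dt}\pi_{P(t)}|_{t=0}=\varphi+\varphi^*$. If $(\varphi_\alpha)$ is a basis of $\T_P$, then $\R$ is the space of all solutions of the equations~\eqref{eq:firstorder} for $\varphi_1,\ldots,\varphi_m$. Moreover, there exist $\eta_{l\alpha}\in\cl(P\cap U)$ such that
\begin{equation}\label{eq:normalvalues}
L(\nu_l)=-\sum_{\alpha,i}\eta_{l\alpha}\cdot\varphi_\alpha(e_i)\cdot L(e_i)\qquad\text{for all }L\in\R\,.
\end{equation}
\end{corollary}

\begin{proof}
Let $q:=\dim\T_P$. The derivative of $\pi_{P(t)}$ along a curve in $Y$ through $P$ belongs to $\E$ and has the form $\varphi+\varphi^*$ with $\varphi\in\Hom(P,N)$. Thus, the tangent space of $Y$ at $P$ embeds in $\T_P$, and $q\geq m$. By Lemma~\ref{lem:free}, the map
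\[\cl(P\cap U)^q\to\cl(P\cap U)^m,\qquad(\xi_\alpha)_\alpha\mapsto\Big(\sum_\alpha\xi_\alpha\cdot\varphi_\alpha^*(\nu_l)\Big)_l\]
is injective. Hence $q=m$ and the map is bijective. Choose $\eta_{l\alpha}$ with $\sum_\alpha\eta_{l\alpha}\cdot\varphi_\alpha^*(\nu_{l'})=\delta_{ll'}$. Every solution of the $m$ equations then satisfies the formula in~\eqref{eq:normalvalues}, so it is determined by its restriction to $P$. By~\eqref{eq:onto}, it belongs to $\R$.
\end{proof}

This description of $\R$ allows us to improve Lemma~\ref{lem:three}.

\begin{lemma}\label{lem:four}
In the critical case, $m\geq4$.
\end{lemma}

\begin{proof}
Suppose $m=3$. Then $k\geq5$, because $4$ divides $k+3$. Fix $P\in Y$. The three equations $\sum_i\varphi_\alpha(e_i)\cdot L(e_i)=0$ have a nonzero solution $L$ with $L|_N=0$. For $p\neq q$, the element $\zeta:=e_p\cdot e_q$ commutes with $N$, so $\zeta\cdot L$ is another such solution. Both belong to $\R$, by Corollary~\ref{cor:determined}.

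Let $Q\in X$, $B:=\pi_P-\pi_Q$, $G:=\pi_P\pi_{Q^\perp}\pi_P$ and $b_i:=L(Ge_i)$. Since $Be_i-Ge_i\in N$ and $G$ is symmetric,
\[0=c(B,\zeta\cdot L)-\zeta\cdot c(B,L)=\sum_i\big((Ge_i)\cdot\zeta-\zeta\cdot(Ge_i)\big)\cdot L(e_i)=2(e_p\cdot b_q-e_q\cdot b_p)\,.\]
Multiplying by $\zeta$ gives $e_p\cdot b_p+e_q\cdot b_q=0$ for all $p\neq q$. As $k\geq3$, all $b_i$ vanish. Thus, $L$ vanishes on $N$ and on $G(M)=\pi_P(Q^\perp)$, whence on $Q^\perp$. Since $Q$ is arbitrary, $L$ vanishes on $U=M$, a contradiction.
\end{proof}

\subsection{Reflection symmetry}

Although no symmetry was assumed, the equations turn out to be invariant under the reflections $\sigma_P:=2\pi_P-\mathrm{id}$.

\begin{proposition}\label{prop:reflection}
For all $P\in Y$, we have $\sigma_P\,\E\,\sigma_P=\E$.
\end{proposition}

\begin{proof}
Write $B\in\E$ as $B'+B''$, where $B'$ maps $P$ into $N$ and $N$ into $P$, while $B''$ preserves both spaces. The two summands are symmetric and vanish on $U^\perp$. By~\eqref{eq:normalvalues}, for $L\in\R$,
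\[c(B',L)=\sum_i\theta'_i\cdot L(e_i),\qquad\theta_i':=B'e_i-\sum_{l,\alpha}(B'\nu_l)\cdot\eta_{l\alpha}\cdot\varphi_\alpha(e_i)\in\cl(U)\,.\]
Define $\theta_i''$ in the same way from $B''$. By~\eqref{eq:onto}, each $\theta_i'+\theta_i''$ annihilates $S^+$. The monomials of $\theta'_i$ have normal degree $1$, and those of $\theta_i''$ have normal degree $0$ or $2$. In the critical case, the complement of a monomial of $\theta_i'$ has normal degree $m-1\geq3$ by Lemma~\ref{lem:four}, so it does not occur in $\theta_i'+\theta_i''$. In all cases, Lemma~\ref{lem:monomials} gives $\theta_i'=0$. Therefore, $B'\in\E$ and $\sigma_PB\sigma_P=B-2B'\in\E$.
\end{proof}

From now on, we fix $P\in Y$ and write $\T:=\T_P$. As in the theory of symmetric submanifolds (cf.~\cite{ferus}), the reflections endow $\T$ with a triple product. Let $\E_0$ consist of the elements of $\E$ that preserve $P$. For $\varphi\in\T$, we set $H_\varphi:=\varphi\varphi^*-\varphi^*\varphi$.

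\begin{corollary}\label{cor:triple}
For all $\varphi,\psi,\chi\in\T$ and $H\in\E_0$, we have
\[H_\varphi\in\E_0,\qquad[H,\chi]\in\T,\qquad\{\varphi,\psi,\chi\}:=\varphi\psi^*\chi+\chi\psi^*\varphi\in\T\,.\]
\end{corollary}

\begin{proof}
Take a curve $P(t)$ for $\varphi$, as in Corollary~\ref{cor:determined}. Conjugation by $\sigma_{P(t)}\sigma_P$ preserves $\E$. At $t=0$, this product is the identity and has derivative $2(\varphi-\varphi^*)$. Thus, $[\varphi-\varphi^*,\E]\subseteq\E$. In particular,
\[H_{\varphi,\psi}:=[\varphi-\varphi^*,\psi+\psi^*]=\varphi\psi^*+\psi\varphi^*-\varphi^*\psi-\psi^*\varphi\]
belongs to $\E_0$, and $H_{\varphi,\varphi}=2H_\varphi$. Next, $[H,\chi]+[H,\chi]^*=[H,\chi-\chi^*]\in\E$, so $[H,\chi]\in\T$. Finally, $\{\varphi,\psi,\chi\}+\{\psi,\varphi,\chi\}=[H_{\varphi,\psi},\chi]\in\T$. There are three triple products of $\varphi,\psi,\chi$, one for each choice of the middle factor. The sum of any two lies in $\T$, whence so does each of them.
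\end{proof}

\subsection{Structure of the tangent space}

By Corollary~\ref{cor:triple}, $\T$ is a Jordan triple system. The next two proofs borrow the method of Peirce decompositions and collinear tripotents (see~\cite{neher}), but use no classification result. Recall that $\psi$ is a \emph{partial isometry} if $\psi\psi^*\psi=\psi$. In this case, the operator
\[\chi\mapsto[H_\psi,\chi]=\psi\psi^*\chi+\chi\psi^*\psi\]
on $\Hom(P,N)$ is a sum of two commuting projections. Its eigenvalues lie in $\{0,1,2\}$, and $[H_\psi,\chi]=2\chi$ means that $\psi\psi^*\chi=\chi=\chi\psi^*\psi$.

\begin{lemma}\label{lem:noskew}
Let $\psi,\chi\in\T$, where $\psi$ is a partial isometry and $[H_\psi,\chi]=2\chi$. Then $\chi=\psi\chi^*\psi$.
\end{lemma}

\begin{proof}
Suppose that $\kappa:=\chi-\psi\chi^*\psi\in\T$ is nonzero. We have $\kappa=\psi\Gamma$ and $\kappa^*\kappa=-\Gamma^2$, where $\Gamma:=\psi^*\chi-\chi^*\psi$ is skew-symmetric and its image lies in that of $\psi^*$. Let $W\subseteq P\cap U$ be an eigenspace of $-\Gamma^2$ with positive eigenvalue. By Corollary~\ref{cor:triple}, $\T$ contains $\kappa(\kappa^*\kappa)^j$ for all $j\in\nn$, whence $\kappa\pi_W$. After rescaling, $\T$ contains $\psi\Gamma_0$, where $\Gamma_0$ is skew-symmetric and $\Gamma_0^2=-\pi_W$. It also contains $\psi\pi_W=-(\psi\Gamma_0)\psi^*(\psi\Gamma_0)$. These two elements are linearly independent.

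Choose an orthonormal basis $x_1,\Gamma_0x_1,\ldots,x_r,\Gamma_0x_r$ of $W$ and set $b_i:=x_i\cdot(\Gamma_0x_i)$. The $b_i$ commute and have square $-1$, and $b_i\cdot x=\Gamma_0x$ for $x\in\Span(x_i,\Gamma_0x_i)$. The product $\xi:=\prod_{i=2}^r(b_1+b_i)$ is nonzero, because it expands into distinct monomials. It satisfies $\xi\cdot b_i=\xi\cdot b_1$ for all $i$. Hence $\xi\cdot b_1\cdot x=\xi\cdot(\Gamma_0x)$ for all $x\in W$. Taking $x=\pi_W\psi^*y$, we get
\[(\xi\cdot b_1)\cdot(\psi\pi_W)^*(y)+\xi\cdot(\psi\Gamma_0)^*(y)=0\qquad\text{for all }y\in N\,,\]
which contradicts Lemma~\ref{lem:free}.
\end{proof}

Fix a maximal subspace $\mathfrak{a}$ of $\E_0$ consisting of commuting endomorphisms. The operators $[H,\,\cdot\,]$ with $H\in\mathfrak{a}$ preserve $\T$, commute, and are symmetric for the scalar product $\tr(\varphi\psi^*)$. We call their common eigenvectors \emph{root vectors}. If $\varphi$ is a root vector, then $H_\varphi$ commutes with $\mathfrak{a}$, so it belongs to $\mathfrak{a}$. Consequently, $2\varphi\varphi^*\varphi=[H_\varphi,\varphi]$ is a multiple of $\varphi$, and $\varphi$ is a multiple of a partial isometry.

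We may thus choose an orthogonal basis $\varphi_1,\ldots,\varphi_m$ of $\T$, made of partial isometries, such that $[H,\varphi_\alpha]=r_\alpha(H)\varphi_\alpha$ for all $H\in\mathfrak{a}$. We write $H_\alpha:=H_{\varphi_\alpha}\in\mathfrak{a}$.

\begin{lemma}\label{lem:independent}
The endomorphisms $H_1,\ldots,H_m$ are linearly independent.
\end{lemma}

\begin{proof}
It suffices to prove that the matrix with entries $a_{\alpha\beta}:=r_\beta(H_\alpha)\in\{0,1,2\}$ is invertible. Its diagonal entries equal $2$. Moreover,
\[a_{\alpha\beta}\tr(\varphi_\beta\varphi_\beta^*)=\tr(\varphi_\alpha\varphi_\alpha^*\varphi_\beta\varphi_\beta^*)+\tr(\varphi_\alpha^*\varphi_\alpha\varphi_\beta^*\varphi_\beta)\,.\]
Hence $a_{\alpha\beta}=0$ is equivalent to $\varphi_\alpha^*\varphi_\beta=0=\varphi_\alpha\varphi_\beta^*$, and thus to $a_{\beta\alpha}=0$.

Suppose $a_{\alpha\beta}=2$ with $\alpha\neq\beta$. Lemma~\ref{lem:noskew} gives $\varphi_\beta=\varphi_\alpha\varphi_\beta^*\varphi_\alpha$. Commuting both sides with $\mathfrak{a}$, we find $r_\beta=2r_\alpha-r_\beta$, i.e., $r_\beta=r_\alpha$. The same equality shows that $\Sigma:=\varphi_\alpha^*\varphi_\beta$ is symmetric. It is also nonzero and traceless, so it has eigenvalues of both signs. For small $t>0$, the root vector $\varphi_\alpha+t\varphi_\beta=\varphi_\alpha(\mathrm{id}+t\Sigma)$ then has two distinct nonzero singular values. This is impossible for a multiple of a partial isometry.

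Now suppose that $a_{\alpha\beta}=a_{\alpha\gamma}=1$ and $a_{\beta\gamma}=0$. By the previous steps, $a_{\beta\alpha}=a_{\gamma\alpha}=1$. The sum $\psi:=\varphi_\beta+\varphi_\gamma$ is a partial isometry with $H_\psi=H_\beta+H_\gamma$, so $[H_\psi,\varphi_\alpha]=2\varphi_\alpha$. Lemma~\ref{lem:noskew} gives $\varphi_\alpha=\psi\varphi_\alpha^*\psi$. However, $[H_\alpha,\,\cdot\,]$ multiplies the left-hand side by $2$ and the right-hand side by $1-2+1=0$, a contradiction.

We have proven that $a_{\alpha\beta}\neq0$ is an equivalence relation on the indices. After reordering, our matrix is block diagonal, and each block is the sum of an identity matrix and a matrix with all entries equal to $1$. Such blocks are positive definite.
\end{proof}

\begin{proposition}\label{prop:rankone}
There is an orthogonal decomposition $M=M_1\oplus\ldots\oplus M_k$ into nonzero subspaces such that $\R$ consists of the maps $x\mapsto\sum_hx^h\cdot s_h$, with $s_1,\ldots,s_k\in S^-$.
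\end{proposition}

\begin{proof}
Take an orthonormal basis $(w_i)$ of $M$ with $H_\alpha w_i=\lambda_{\alpha i}w_i$ for all $\alpha$. Then $c(H_\alpha,L)=\sum_i\lambda_{\alpha i}\,w_i\cdot L(w_i)$, and the real matrix $(\lambda_{\alpha i})$ has rank $m$ by Lemma~\ref{lem:independent}. The common kernel of the maps $c(H_\alpha,\,\cdot\,)$ therefore has dimension $k\dim A$. It contains $\R$, so it equals $\R$ by~\eqref{eq:onto}.

We claim that every $\varphi_\alpha$ has rank one. Otherwise, the eigenspace $\varphi_\alpha^*(N)$ of $H_\alpha$ contains two orthonormal common eigenvectors $x_1,x_2$ of $\mathfrak{a}$. The vectors $y_i:=\varphi_\alpha x_i$ are also orthonormal common eigenvectors, and the eigenvalue of $H\in\mathfrak{a}$ at $y_i$ is its eigenvalue at $x_i$ plus $r_\alpha(H)$. For $s\in S^-$, define $L$ by
\[L(x_1)=x_1\cdot s,\qquad L(y_1)=-y_1\cdot s,\qquad L(x_2)=-x_2\cdot s,\qquad L(y_2)=y_2\cdot s\]
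and by $L=0$ on the orthogonal complement of these four vectors. Then $c(H,L)=r_\alpha(H)s-r_\alpha(H)s=0$ for all $H\in\mathfrak{a}$, whence $L\in\R$. It follows that
\[0=c(\varphi_\alpha+\varphi_\alpha^*,L)=2(y_1\cdot x_1-y_2\cdot x_2)\cdot s\qquad\text{for all }s\in S^-\,.\]
By Lemma~\ref{lem:monomials}, $M$ is chiral and spanned by $x_1,x_2,y_1,y_2$. Thus, $M$ is quaternionic and $k=2$, contrary to~\eqref{eq:standing}. The claim is proven.

We can now write $\varphi_\alpha(x)=\langle u_\alpha,x\rangle\nu_\alpha$ with unit vectors $u_\alpha\in P\cap U$, $\nu_\alpha\in N$. Since the $H_\alpha$ commute, any two of the $u_\alpha$ are parallel or orthogonal, and the same is true of the $\nu_\alpha$. If $\nu_\beta=\pm\nu_\alpha$ with $\alpha\neq\beta$, then $u_\alpha\cdot\varphi_\alpha^*(y)\mp u_\beta\cdot\varphi_\beta^*(y)=0$ for all $y\in N$, contradicting Lemma~\ref{lem:free}. Hence $(\nu_\alpha)$ is an orthonormal basis of $N$. Choose an orthonormal basis $(e_h)$ of $P$ that includes each $u_\alpha$ up to sign, and set
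\[M_h:=\rr e_h\oplus\Span\{\nu_\alpha:u_\alpha=\pm e_h\}\,.\]
Equation~\eqref{eq:firstorder} for $\varphi_\alpha$ reads $\nu_\alpha\cdot L(u_\alpha)+u_\alpha\cdot L(\nu_\alpha)=0$. The maps $x\mapsto\sum_hx^h\cdot s_h$ satisfy these equations and take arbitrary values at $e_1,\ldots,e_k$. By Corollary~\ref{cor:determined}, they are exactly the elements of $\R$.
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $\LL$ be a real vector subspace of $\Hom(M,A)$ and let $2\leq k\leq n+1$, with $k\neq2$ if $M$ is quaternionic. If $\dim X_k(\LL)\geq n+1-k$, then $X_k(\LL)$ is a block slicing and $X_l(\LL)=\emptyset$ for all $l\neq k$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rankone} and~\eqref{eq:onto}, $\LL$ consists of the maps $x\mapsto\sum_hx^h\cdot s_h$ with $\sum_hs_h=0$. In particular, $X_k(\LL)$ contains the block slicing associated with $M_1,\ldots,M_k$.

Conversely, let $Q\in X_l(\LL)$ for some $l\geq2$. Take an orthonormal basis $(w_i)$ adapted to the blocks, write $\pi_h:=\pi_{M_h}$ and set
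\[\theta_h:=\sum_i(\pi_Qw_i)\cdot(\pi_hw_i)=-\tr(\pi_Q\pi_h)+\sum_{a<b}\langle[\pi_Q,\pi_h]w_b,w_a\rangle\,w_a\cdot w_b\,.\]
Since $\debar_Q$ annihilates $\LL$, all $\theta_h$ act in the same way on $S^-$. Their sum is $-l$, so each $\theta_h+l/k$ annihilates $S^-$. If $M$ is not quaternionic, Lemma~\ref{lem:monomials} gives $\theta_h=-l/k$. If $M$ is quaternionic, then $k\geq3$ and at most one block is not a line. When $M_h$ is a line, its generator is a factor of all monomials of degree $2$ in $\theta_h$, so Lemma~\ref{lem:monomials} again gives $\theta_h=-l/k$. The same equality for the remaining block follows by summation.

Thus, $\pi_Q$ commutes with all $\pi_h$, and $Q$ is the sum of the spaces $Q\cap M_h$, each of dimension $l/k$. Finally, $l\leq k$ by~\eqref{eq:dimmon}, because $\dim\LL=(k-1)\dim A$. Therefore, $l=k$ and $Q$ belongs to the block slicing.
\end{proof}


\section{Planes in the quaternions}\label{sec:quaternions}

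By Remark~\ref{rmk:quaternionic}, the case left out of Theorem~\ref{thm:rigidity} reduces to $M=A=\hh$, which we assume in this section. Let $\s$ be the sphere of imaginary units and $\cc_J:=\rr+J\rr$. Every plane has the form $P=e\cc_J$, where $e\in P$ is any unit vector and $J\in\s$ is determined up to sign. In the coordinates $x=e(\beta_1+J\beta_2)$, we have $\debar_P=e(\partial_{\beta_1}+J\partial_{\beta_2})$. Hence a homogeneous polynomial $f$ of degree $d$ is monogenic on $P$ if, and only if,
\begin{equation}\label{eq:planar}
f(e\lambda)=\lambda^df(e)\qquad\text{for all }\lambda\in\cc_J\,.
\end{equation}

\begin{example}\label{ex:lagrangian}
For $q\in\s$, the maps $x\mapsto q\bar xa$ with $a\in\hh$ are monogenic on all planes $e\cc_J$ with $J\perp q$. These planes form a three-dimensional slicing with property $(E_1)$. Thus, the exception in Theorem~\ref{thm:rigidity} is necessary.
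\end{example}

\subsection{Hopf slicings}

\begin{definition}
For $J\in\s$, the \emph{Hopf slicing} is $\hopf_J:=\{e\cc_J:|e|=1\}$. An \emph{augmented Hopf slicing} is a family $\hopf_J\cup\{Q\}$, where $Q\not\in\hopf_J$ is a plane.
\end{definition}

Let $z_1,z_2\in\cc_J$ be coordinates on the right $\cc_J$-vector space $\hh$. Every polynomial map $\hh\to\hh$ is a sum of monomials in $z_1,z_2,\bar z_1,\bar z_2$ with quaternionic coefficients on the right. By~\eqref{eq:planar}, it is $\hopf_J$-regular exactly when it is \emph{holomorphic}, i.e., when $\bar z_1,\bar z_2$ do not occur. This is the polynomial case of Forelli's theorem~\cite{forelli}.

\begin{proposition}\label{prop:hopf}
Hopf slicings and augmented Hopf slicings have property $(E_d)$ for all $d\in\nn$. Conversely, assume that a family $\F$ has properties $(E_1),(E_2)$ and that all elements of $\reg_1(\F)$ and $\reg_2(\F)$ are $\hopf_J$-regular. Then $\F$ is contained in an augmented Hopf slicing.
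\end{proposition}

\begin{proof}
Let $Q=e\cc_K$ with $K\neq\pm J$. In the coordinates $x=ez_1+eKz_2$, the plane $Q$ is the set where $z_1,z_2$ are real. Thus, holomorphic polynomials are determined by their restrictions to $Q$. Set
\[\zeta_\pm:=z_1\pm Jz_2,\qquad p_\pm:=\tfrac12(1\mp JK),\qquad F_d:=\zeta_+^d\,p_++\zeta_-^d\,p_-\,.\]
Then $Q=\{\zeta_-=\bar\zeta_+\}$, and $F_d=(z_1+Kz_2)^d$ on $Q$. So the holomorphic polynomials of degree $d$ that are homogeneous and monogenic on $Q$ are the right multiples of $F_d$. Writing $JK=\cos\vartheta+v\sin\vartheta$ with $v\in\s$, $v\perp J$ and $0<\vartheta<\pi$, we see that $w:=p_+p_-^{-1}=-v\tan(\vartheta/2)$ is nonzero and anticommutes with $J$. In particular, $p_+,p_-$ are left linearly independent over $\cc_J$, and $F_d(x)\neq0$ for $x\neq0$. By~\eqref{eq:planar}, the restriction of $F_d$ generates $\mon_d(P)$ for every $P\in\hopf_J\cup\{Q\}$. This proves the first statement.

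Now let $\F$ be as in the second statement. If $P\in\F$ has dimension at least $3$, then~\eqref{eq:dimmon} forces $\dim P=3$ and forces $\reg_1(\F)$ to contain all holomorphic linear maps. But $P$ is an orthogonal sum $e\cc_J\oplus\rr\nu$ with $|\nu|=1$, so $\debar_PL=\nu L(\nu)$ for such maps $L$, and this does not always vanish. Hence all slices are planes.

Let $Q,Q'\in\F\setminus\hopf_J$, and denote with primes the objects attached to $Q'$. For $d=1,2$, property $(E_d)$ at $Q$ shows that $F_d\in\reg_d(\F)$. Therefore, $F_d=F_d'a_d$ with $a_d\neq0$. Taking components in a left $\cc_J$-basis of $\hh$, we see that $\zeta_+^2,\zeta_-^2$ and $\zeta_+'^2,\zeta_-'^2$ span the same space over $\cc_J$. The only squares of linear forms in it are the multiples of $\zeta_+^2$ and of $\zeta_-^2$. After possibly replacing $K'$ with $-K'$, which exchanges the two signs, we get $\zeta_+'=\lambda\zeta_+$ and $\zeta_-'=\mu\zeta_-$ with nonzero $\lambda,\mu\in\cc_J$. Then $p_+=\lambda^dp_+'a_d$ and $p_-=\mu^dp_-'a_d$, whence
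\[w=\lambda^dw'\mu^{-d}=(\lambda/\bar\mu)^dw'\qquad(d=1,2)\,.\]
It follows that $\lambda=\bar\mu$ and $Q'=\{\mu\zeta_-=\bar\lambda\bar\zeta_+\}=Q$.
\end{proof}

\subsection{Families with linear and quadratic extensions}

We call a family of subspaces \emph{dense} if no nonzero real polynomial vanishes on its union. The union of a semialgebraic family $X$ of $k$-dimensional subspaces has dimension at most $\dim X+k$. Thus, in any hypercomplex subspace $M$,
\begin{equation}\label{eq:dense}
X\text{ dense}\quad\Longrightarrow\quad\dim X\geq\dim M-k\,.
\end{equation}

\begin{theorem}\label{thm:quaternions}
Let $\F$ be a family of slices in $\hh$ with properties $(E_1),(E_2)$, whose planes form a dense family. Then $\F$ is contained in a block slicing or in an augmented Hopf slicing.
\end{theorem}

\begin{proof}
Let $X$ be the semialgebraic set of planes $P$ such that $\reg_d(\F)|_P=\mon_d(P)$ for $d=1,2$. It contains the planes of $\F$. By~\eqref{eq:dense}, it contains a smooth two-dimensional disk $Y$, whose planes we orient continuously. Let $\iota$ be the imaginary unit of the second factor of $\hh\otimes_\rr\cc$. The map $e\cc_J\mapsto[e+\iota eJ]$ is the classical diffeomorphism from the Grassmannian of oriented planes to the complex quadric surface $\mathcal{Q}$, defined by the complexification of $|x|^2$. Let $Z\subseteq\mathcal{Q}$ be the image of $Y$.

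First assume that $Z$ is not Zariski dense in $\mathcal{Q}$. Then the real surface $Z$ lies in a complex algebraic curve. After shrinking $Y$, we may assume that $Z$ is a connected open subset of the smooth locus of this curve, and that some $L\in\reg_1(\F)$ is nonzero on all planes of $Y$. Identify $\hh\otimes_\rr\cc$ with the complex $2\times2$ matrices, so that imaginary quaternions are skew-Hermitian. Then $\Pi_J:=\frac12(1+\iota J)$ is an orthogonal projection of rank one. For $z=e+\iota eJ$, the complex linear extension of $L$ satisfies, by~\eqref{eq:planar},
\[z=2e\,\Pi_J,\qquad L(z)=2\,\Pi_JL(e)\,.\]
The kernel of $z$ and the image of $L(z)$ are therefore orthogonal lines in $\cc^2$. Both depend holomorphically on $[z]\in Z$, while passing to the orthogonal line is antiholomorphic. So they are constant, and $J$ is constant on $Y$. Thus, $Y$ is an open subset of $\hopf_J$. By analyticity, each $f\in\reg_d(\F)$ with $d=1,2$ satisfies~\eqref{eq:planar} for all unit vectors $e$, and Proposition~\ref{prop:hopf} applies.

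Now assume that $Z$ is Zariski dense in $\mathcal{Q}$. If the restriction of a homogeneous polynomial to each $P\in Y$ is divisible by $|x|^2$, then its complexification vanishes on $Z$, whence on $\mathcal{Q}$, and the polynomial itself is divisible by $|x|^2$. By~\eqref{eq:planar}, this applies to $|L(x)|^2$ for all $L\in\reg_1(\F)$. Thus, every nonzero $L\in\reg_1(\F)$ is a similarity, i.e., it has the form $qxa$ or $q\bar xa$ with $|q|=1$. In particular, restriction to a plane of $Y$ is injective on $\reg_1(\F)$. Hence $\dim\reg_1(\F)=4$ and, by~\eqref{eq:dimmon}, all slices are planes: $\F\subseteq X$.

If $x\mapsto qx$ is regular, then~\eqref{eq:planar} gives $qe\in\cc_J$, i.e., $\bar q\in e\cc_J$, for all $e\cc_J\in X$. Thus, $X$ lies in the block slicing of $\rr\bar q\oplus\bar q^\perp$.

Otherwise, $x\mapsto q\bar x$ is regular and~\eqref{eq:planar} gives $qJ=-Jq$ for all $e\cc_J\in X$. In particular, $q\in\s$. Take a nonzero $f\in\reg_2(\F)$. For $e\cc_J\in X$ and $\lambda\in\cc_J$,
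\[(e\lambda)\,q\,f(e\lambda)=eq\bar\lambda\lambda^2f(e)=|\lambda|^2eq\lambda f(e)\,.\]
The divisibility property yields $xqf(x)=|x|^2\ell(x)$, where $\ell$ is a nonzero linear map with $\ell(e\lambda)=eq\lambda f(e)$. The same property, applied to $|\ell(x)|^2$, shows that $\ell$ is a similarity. For $P=e\cc_J\in X$ and $I:=eJ\bar e$, we have
\[P=\cc_Ie=\{x\in\hh:Ix=xJ\},\qquad\ell(Ie)=-I\ell(e)\,.\]
If $\ell(x)=p\bar xa$ with $|p|=1$, the last equality gives $p\bar e\in\cc_I$, i.e., $p\in P$. All planes of $X$ would then have the form $p\cc_J$ with $J\perp q$, which contradicts $\dim X\geq2$. Therefore, $\ell(x)=pxa$ with $|p|=1$, and $pI=-Ip$ for all $P\in X$. In particular, $p\in\s$. The orthogonal involution $x\mapsto pxq$ then preserves each $P\in X$ and anticommutes with $x\mapsto Ix$. So each of its two eigenspaces meets $P$ in a line, and $X$ lies in the corresponding block slicing.
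\end{proof}


\section{Classification of the notions of regularity}\label{sec:classification}

We return to an arbitrary hypercomplex subspace $M$ of an arbitrary $A$. The previous sections combine into the following statement, where covering is weakened to density.

\begin{proposition}\label{prop:dense}
Let $\F$ be a dense family of slices with property $(E_1)$. If $M$ is not quaternionic, or if all slices contain $1$, then $\F$ is contained in a block slicing. If $M$ is quaternionic and $\F$ also has property $(E_2)$, then $\F$ is contained in a block slicing or in an augmented Hopf slicing.
\end{proposition}

\begin{proof}
Set $\LL:=\reg_1(\F)$, so that $\F\subseteq\bigcup_lX_l(\LL)$. For some $k$, the $k$-dimensional slices form a dense family. By~\eqref{eq:dense}, $\dim X_k(\LL)\geq n+1-k$. Theorem~\ref{thm:rigidity} gives the conclusion, unless $M$ is quaternionic and $k=2$. In this remaining case, if $(E_2)$ holds, we apply Theorem~\ref{thm:quaternions}. If instead all slices contain $1$, then each $L\in\LL$ coincides with $x\mapsto xL(1)$ on a dense family of planes $\cc_J$, whence everywhere. By~\eqref{eq:dimmon}, all slices are planes, so $\F$ lies in the block slicing of $\rr\oplus\rr^\perp$.
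\end{proof}

No proper subfamily of a block slicing covers $M$, because $u_1+\ldots+u_k$ belongs to only one slice. Similarly, a subfamily of $\hopf_J\cup\{Q\}$ that covers $\hh$ contains $\hopf_J$. These two observations lead to our main results.

\begin{theorem}[Characterization of $T$-regularity]\label{thm:Tregular}
Let $\F$ be a slicing of $M$ whose slices contain the real axis. The following are equivalent.
\begin{enumerate}
\item Every linear monogenic function on a slice extends, near $0$, to an $\F$-regular function that is differentiable at $0$.
\item For every open ball $\Omega$ centered at $0$ and every $P\in\F$, each monogenic function on $\Omega\cap P$ has a unique $\F$-regular extension to $\Omega$, and this extension is real analytic.
\item $\F$ is the $T$-slicing for some hypercomplex basis of $M$ and some list of steps $T$. In particular, the $\F$-regular functions are the $T$-regular functions.
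\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:blocks} shows that 3 implies 2, and 2 clearly implies 1. If 1 holds, then $\F$ has property $(E_1)$ by Remark~\ref{rmk:smooth}. By Proposition~\ref{prop:dense}, it is contained in a block slicing, with which it coincides because it covers $M$. Example~\ref{ex:Tfans} now gives 3.
\end{proof}

\begin{theorem}[Classification]\label{thm:classification}
For any slicing $\F$ of $M$, the following are equivalent.
\begin{enumerate}
\item Every monogenic polynomial on a slice extends to an $\F$-regular polynomial on $M$.
\item $\F$ has properties $(E_1)$ and $(E_2)$.
\item $\F$ is a block slicing; or $M$ is quaternionic and $\F$ is a Hopf slicing or an augmented Hopf slicing.
\end{enumerate}
If $M$ is not quaternionic, these conditions are also equivalent to $(E_1)$ alone.
\end{theorem}

\begin{proof}
By separating homogeneous components, we see that 1 amounts to $(E_d)$ for all $d$. Thus, 1 implies 2, and 3 implies 1 by Propositions~\ref{prop:blocks} and~\ref{prop:hopf}. The remaining assertions follow from Proposition~\ref{prop:dense} and from the observations after it.
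\end{proof}

For analytic families, it is enough to examine one slice.

\begin{corollary}\label{cor:oneslice}
Let $\F$ be a slicing whose slices contain the real axis and form a connected real analytic submanifold of a Grassmannian. If $\reg_1(\F)\to\mon_1(P)$ is surjective for one $P\in\F$, then $\F$ is a $T$-slicing.
\end{corollary}

\begin{proof}
By analyticity, the restriction map has maximal rank, and is thus surjective, for all slices in an open subset $\F'$ of $\F$ whose closure contains $\F$. The family $\F'$ is dense and has property $(E_1)$, so it lies in a block slicing by Proposition~\ref{prop:dense}. Block slicings are closed, so $\F$ lies in it too. We conclude as in Theorem~\ref{thm:Tregular}.
\end{proof}

\begin{examples}
Corollary~\ref{cor:oneslice} applies to the quaternionic subalgebras of $\oo$, to the spaces $\rr\oplus\ell$ with $\ell$ a complex line of $\cc^r$ and $r\geq2$, and to the spaces $\rr\oplus\mathfrak{t}$ with $\mathfrak{t}$ a Cartan subalgebra of a compact simple Lie algebra of rank at least $2$. In each case, the slices have dimension between $3$ and $n$, and the family is invariant under a connected group acting irreducibly on $\rr^\perp$. No $T$-slicing has both features, so the extension of linear functions fails on every slice. For $\oo$, this agrees with the description of slice Fueter-regular functions in~\cite{slicefueter}.
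\end{examples}

It remains to count the theories. Rotations of $M$ are induced by elements $\gamma$ of $\mathrm{Spin}(M)\subset\cl(M)$, and $x\mapsto\gamma\cdot f(\gamma^{-1}\cdot x\cdot\gamma)$ is regular for the rotated slicing whenever $f$ is $\F$-regular. Let $p$ denote the partition function.

\begin{corollary}
Up to rotations, $M$ has exactly $p(n+1)-1$ block slicings, of which $p(n)$ are $T$-slicings.
\end{corollary}

\begin{proof}
For a block slicing, the differences $\pi_P-\pi_Q$ span the direct sum of the spaces of traceless symmetric endomorphisms of the blocks. Thus, the slicing determines its blocks of dimension at least $2$, which in turn determine the slicing. The classes therefore correspond to the partitions of $n+1$ into at least two parts. By Example~\ref{ex:Tfans}, a class contains a $T$-slicing exactly when some part equals $1$.
\end{proof}

The number $p(n)$ agrees with the count of Dunkl-regular function spaces in~\cite{dunkl}.

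\begin{examples}
Over $\oo$, there are $21$ slicings with property $(E_1)$, up to rotations. The six that are not $T$-slicings correspond to the partitions
\[6+2,\quad5+3,\quad4+4,\quad4+2+2,\quad3+3+2,\quad2+2+2+2\,.\]
Over $\hh$, the slicings that satisfy the conditions of Theorem~\ref{thm:classification} give, up to rotations:
\begin{itemize}
\item Fueter-regular functions, for the partition $1+1+1+1$;
\item the $(1,3)$-regular functions of~\cite{unifiednotion}, for the partition $1+1+2$;
\item slice-regular functions, for the partition $1+3$;
\item the theory of Example~\ref{ex:hopfmap}, for the partition $2+2$;
\item the Hopf slicing, whose regular polynomials are the holomorphic polynomial maps in two complex variables;
\item the augmented Hopf slicings, whose regular polynomials are the right linear combinations of the holomorphic polynomials $F_d$ from the proof of Proposition~\ref{prop:hopf}.
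\end{itemize}
\end{examples}


\end{document}
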